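\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ld}{L^2_{\mathrm{div}}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Pp}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}

\title{Weak solutions for shear-thinning fluids with rough density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
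We study incompressible power-law fluids whose density is merely bounded and is transported by the flow. This includes two immiscible fluids of different densities. In $C^1$ domains we construct global weak solutions of arbitrary energy in the whole range $p>\frac{2d}{d+2}$ known for constant density, provided that the Atwood number is below an explicit bound depending only on $p$ and the domain. For arbitrary density ratios we reach $p>\frac{3+\sqrt{29}}5\approx1.677$ in three dimensions and $p\ge\frac32$ in two. For $p\geq\frac{3d}{d+2}$ vacuum is allowed. The main tool is half a time derivative of the velocity, which we extract from the balance of momentum over short delay intervals.
\end{abstract}

\maketitle

\section{Introduction}

Most non-Newtonian liquids met in practice, among them blood, paints and polymer solutions, are shear-thinning. Their viscous stress grows like the power $p-1$ of the rate of strain, with $1<p<2$. For constant density the theory of weak solutions has been pushed into this range over several decades. Monotonicity gives $p\ge\frac{3d+2}{d+2}$ in dimension $d$ \cite{La}. Higher differentiability gives $p>\frac{3d}{d+2}$ for periodic flows \cite{MNRR}, and the $L^\infty$-truncation gives $p>\frac{2d+2}{d+2}$ \cite{Wo}. With the Lipschitz truncation, Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW} reached $p>\frac{2d}{d+2}$, which is the range in which $W^{1,p}$ embeds compactly into $L^2$. See also \cite{BDS,LSS}.

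Such liquids are often mixtures, so their density is not constant. For Newtonian fluids of variable density the existence of weak solutions is classical \cite{AKM,Si,Li}. For power-law fluids it is known for $p\ge2$ in two dimensions and $p\geq\frac{12}5$ in three \cite{FGO}, for $p\ge2$ in the periodic setting \cite{GG}, and down to $p=\frac{11}5$ in bounded three-dimensional domains \cite{FR,FMR}. Zhikov \cite{Zh} introduced a method based on defect measures in time, which for constant density works above the exponent $(d+\sqrt{3d^2+4d})/(d+2)$, about $1.85$ for $d=3$. Variable densities are considered in the related note \cite{ZP}.\footnote{We have not been able to consult \cite{ZP}. We know of no existence result for rough densities below Zhikov's exponent.} For two non-Newtonian fluids with a sharp interface, measure-valued solutions were constructed in \cite{Ab}.

The truncation methods, however, have not been carried over to transported densities. As Abels and Breit point out \cite{AB}, the Lipschitz truncation needs control of $\partial_tu$, while the equation only controls $\partial_t(\rho u)$. Even in their diffuse interface model, where a Cahn--Hilliard equation regularizes the density, they require $p>\frac{2d+2}{d+2}$.

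Our aim is to construct weak solutions in the shear-thinning range when the density has no regularity (Theorems \ref{thm:main} and \ref{thm:vac}). The results have the following features.
\begin{enumerate}
\item Every exponent $p>\frac{2d}{d+2}$ is reached if the density ratio obeys an explicit bound. The bound is independent of the initial velocity, the force, the viscosity and the length of the time interval.
\item The density ratio is arbitrary if $d=3$ and $p>\frac{3+\sqrt{29}}5$, or if $d=2$ and $p\ge\frac32$.
\item The density may jump and the stress may depend on it. The fluid adheres to the boundary.
\end{enumerate}
The case in which $p$ is small and the density ratio is large remains open, see Section \ref{sec:out}.

Our strategy has a parallel in fluid-structure interaction. Kampschulte, Schwarzacher and Sperone \cite{KSS} consider two Newtonian fluids of different densities that are separated by an elastic beam. Following \cite{BKS}, they replace the time derivative by a balance of momentum over a delay interval. They test the approximate equations with fields that fit only the limit configuration, and correct the divergence by a Bogovskij operator that commutes with $\partial_t$. The mismatch is then a small factor times the one part of the pressure that it sees, and only this part has to be estimated. Our argument is similar, with the density in place of the geometry. Our test functions fit a locally constant density $\rho_Q$. The mismatch is the small factor $\rho-\rho_Q$ times half a time derivative of $u$. To bound the latter we solve only for the pressure accumulated over a delay interval.

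There is now no beam whose energy keeps the interface regular. This leaves two difficulties: to pass from the momentum to the velocity through a measurable coefficient, and to identify the stress without a Lipschitz truncation. We use three tools.
\begin{itemize}
\item \textbf{Solenoidal smoothing at the viscous length.} We mollify the delayed momentum balance at a length that depends on the local effective viscosity and is frozen during the delay (Lemmas \ref{lem:K} and \ref{lem:ell}). The balance becomes a Darcy law. Mollification by averaged pull-backs is borrowed from finite element theory \cite{CW,EG}.
\item \textbf{Half a time derivative.} The Darcy law splits $u$ into a part with exactly half a time derivative in $L^2$ and a part with slightly more in $L^1$ (Corollary \ref{cor:half}).
\item \textbf{Test functions from the backward Stokes system.} We truncate the data of a linear problem and leave the velocity unchanged, in the spirit of \cite{IS,FM}. The resulting test functions have the other half of the time derivative (Lemma \ref{lem:stokes}).
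\end{itemize}

Section \ref{sec:main} contains the setting and the main results. The tools are developed in Section \ref{sec:tools}. In Section \ref{sec:vac} we treat $p\geq\frac{3d}{d+2}$ by refining Zhikov's method. This also supplies the approximate solutions for Section \ref{sec:proof}, where the main theorem is proved. Section \ref{sec:out} describes what is left.

\section{Concept of solutions and main results}\label{sec:main}

\subsection{Description of the problem}
Let $d\in\{2,3\}$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and put $\Omega_T=(0,T)\times\Omega$ with $0<T<\infty$. We look for a density $\rho$ and a velocity $u$ with
\begin{equation}\label{eq:pde}
\begin{aligned}
\partial_t\rho+\dv(\rho u)=0,\qquad \dv u&=0&&\text{in }\Omega_T,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv S(\rho,Du)+\nabla\pi&=\rho f&&\text{in }\Omega_T,
\end{aligned}
\end{equation}
such that $u=0$ on $\partial\Omega$ and $(\rho,\rho u)=(\rho_0,\rho_0u_0)$ at $t=0$. Here $Du$ is the symmetric gradient. The \textbf{stress} $S:[0,\infty)\times\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$ is continuous, and for some $c_1,c_2>0$
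\begin{equation}\label{eq:S}
\begin{gathered}
S(\rho,A):A\ge c_1|A|^p-c_2,\qquad |S(\rho,A)|\le c_2(1+|A|)^{p-1},\\
(S(\rho,A)-S(\rho,B)):(A-B)\ge0 .
\end{gathered}
\end{equation}
The model case is $S=c(\rho)|A|^{p-2}A$. We abbreviate $p_0=\frac{2d}{d+2}$ and $p_1=\frac{3d}{d+2}$.

\subsection{Weak solutions and the energy inequality}
Let $\Vc$ be the space of solenoidal fields in $C_c^\infty(\Omega;\R^d)$. Its closures in $L^2$ and $W^{1,p}$ are $\Ld$ and $V_p$. The orthogonal projection $\Pp$ of $L^2(\Omega;\R^d)$ onto $\Ld$ has kernel $\nabla H^1(\Omega)$. Throughout, the data satisfy
\begin{equation}\label{eq:data}
0\le\rho_0\in L^\infty(\Omega),\qquad u_0\in\Ld,\qquad f\in L^2(\Omega_T;\R^d).
\end{equation}

\begin{definition}
A weak solution of \eqref{eq:pde} is a pair with $0\le\rho\in L^\infty(\Omega_T)\cap C([0,T];L^1(\Omega))$, $u\in L^p(0,T;V_p)$ and $\sqrt\rho\,u\in L^\infty(0,T;L^2(\Omega))$ such that
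\begin{gather}
\int_{\Omega_T}\rho\,(\partial_tg+u\cdot\nabla g)+\int_\Omega\rho_0\,g(0)=0,\label{eq:mass}\\
\int_{\Omega_T}\Big(\rho u\cdot\big(\partial_t\varphi+(u\cdot\nabla)\varphi\big)-S(\rho,Du):\nabla\varphi+\rho f\cdot\varphi\Big)+\int_\Omega\rho_0u_0\cdot\varphi(0)=0\label{eq:mom}
\end{gather}
for all $g\in C_c^\infty([0,T)\times\R^d)$ and all solenoidal $\varphi\in C_c^\infty([0,T)\times\Omega;\R^d)$.
\end{definition}

The solutions that we construct satisfy, for almost every $t$, the energy inequality
\begin{equation}\label{eq:energy}
\frac12\int_\Omega\rho|u|^2(t)+\int_0^t\!\!\int_\Omega S(\rho,Du):Du\le\frac12\int_\Omega\rho_0|u_0|^2+\int_0^t\!\!\int_\Omega\rho f\cdot u .
\end{equation}

\subsection{Main results}
The main theorem concerns densities that are bounded away from zero.

\begin{theorem}\label{thm:main}
Let $p>\frac{2d}{d+2}$, assume \eqref{eq:S} and \eqref{eq:data}, and let $0<\rho_-\le\rho_0\le\rho_+$ with constants $\rho_\pm$. Suppose that one of the following holds.
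\begin{itemize}
\item[(A)] $d=3$ and $p>\frac{3+\sqrt{29}}5$.
\item[(B)] For some finite $m\ge p'$ with $m>\frac{p_0}{p-p_0}$, the projection $\Pp$ is bounded on $L^m(\Omega)$ and
\[
\frac{\rho_+-\rho_-}{\rho_++\rho_-}\,\|\Pp\|_{L^m\to L^m}<1 .
\]
\end{itemize}
Then \eqref{eq:pde} has a weak solution on $(0,T)$. It satisfies \eqref{eq:energy} and $\rho_-\le\rho\le\rho_+$.
\end{theorem}

The quotient in (B) is the Atwood number. If $\partial\Omega$ is of class $C^1$, then $\Pp$ is bounded on $L^m$ for every $1<m<\infty$ \cite{SS}. In that case (B) gives a non-trivial range of density ratios for every $p>\frac{2d}{d+2}$.

The second theorem allows vacuum.

\begin{theorem}\label{thm:vac}
Let $p\ge\frac{3d}{d+2}$ and assume \eqref{eq:S} and \eqref{eq:data}. Then \eqref{eq:pde} has a weak solution on $(0,T)$ that satisfies \eqref{eq:energy}.
\end{theorem}

\begin{remark}[Two fluids]
The distribution function of $\rho(t)$ does not depend on $t$. If $\rho_0$ takes only the values $\rho_-<\rho_+$, then so does $\rho$. Two stress laws $S_\pm$ with the same exponent can be joined by interpolating linearly in $\rho$. The theorems therefore give weak solutions for two immiscible power-law fluids without surface tension, for every measurable initial partition of $\Omega$.
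\end{remark}

\section{Analysis for variable densities}\label{sec:tools}

Here we collect the tools for both theorems. Velocities, stresses and forces are extended by zero outside $\Omega_T$. We write $M$ and $M_t$ for the maximal operators in space and in time, and $M_\beta g=(M|g|^\beta)^{1/\beta}$. We fix a radial mollifier $0\le\eta\in C_c^\infty(B(0,1))$ with rescalings $\eta_r$.

In time we use the delays $h_j=2^{-j}$, $j\ge0$. Let $\omega\in C_c^\infty((-\frac12,\frac12))$ be even with integral one, and put
\[
\omega_j=2^j\omega(2^j\,\cdot),\qquad \Delta_j=\omega_j-\omega_{j-1},\qquad k_j=\omega_j+\omega_{j-1}.
\]
Then $\Delta_j=\psi_j'$, where $\psi_j=\psi_0(2^j\,\cdot)$ is odd. All these kernels are supported in $(-h_j,h_j)$. By telescoping,
\begin{equation}\label{eq:tele}
g=\omega_i*\omega_i*g+\sum_{j>i}k_j*\Delta_j*g .
\end{equation}
We use the following known facts, in which $1<r<\infty$.
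\begin{itemize}
\item[(F1)] \cite{FS} One has $\|(\sum_j|Mg_j|^2)^{1/2}\|_r\lesssim\|(\sum_j|g_j|^2)^{1/2}\|_r$. For every weight $\Lambda\geq0$ one has $\int(Mg)^r\Lambda\lesssim\int|g|^rM\Lambda$.
\item[(F2)] \cite{St} If the symbols of $\sum_j\pm T_j$ satisfy the Marcinkiewicz conditions uniformly in the signs, then $\|(\sum_j|T_jg|^2)^{1/2}\|_r\lesssim\|g\|_r$. This applies to convolution with $\Delta_j$ and with $h_j^{-1}\psi_j$, since these kernels have mean zero.
\item[(F3)] \cite[Section 7.2]{AH} Let $q>1$ and $0<a<\frac d2$. If $\Lambda\ge0$ and $\int_B\Lambda\lesssim(\operatorname{diam}B)^{q(d-2a)}$ for all balls $B$, then $\|v\|_{L^{2q}(\Lambda\,dx)}\lesssim\|v\|_{H^a(\R^d)}$.
\item[(F4)] \cite{DL} If $u\in L^p(0,T;V_p)$, then a bounded solution of \eqref{eq:mass} belongs to $C([0,T];L^1(\Omega))$, and $\rho(t)$ has the same distribution function as $\rho_0$.
\item[(F5)] \cite[Section III.3]{Ga} On a cube there is a linear operator $\Bc$, bounded from $L^r$ to $W_0^{1,r}$, which maps each $g\in C_c^\infty$ of mean zero to a field in $C_c^\infty$ with $\dv\Bc g=g$.
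\end{itemize}

\subsection{Compactness and monotonicity}
All terms of the equation except the stress converge by the classical argument of \cite{Li}. We include it because $p$ may be less than two.

\begin{lemma}\label{lem:comp}
Let $p>p_0$. Let $\rho_n\ge0$, $u_n$ and $\sqrt{\rho_n}u_n$ be bounded in $L^\infty(\Omega_T)$, $L^p(0,T;V_p)$ and $L^\infty(0,T;L^2)$, respectively. Suppose that $(\rho_n,u_n)$ solves \eqref{eq:mass} with initial densities converging to $\rho_0$ in $L^2$, and that the functions $t\mapsto\int_\Omega\rho_nu_n\cdot\xi$ are equicontinuous for each $\xi$ in a dense subset of $\Ld$. Put $S_n=S(\rho_n,Du_n)$. Then, along a subsequence,
\[
u_n\rightharpoonup u\ \text{ in }L^p(0,T;V_p),\qquad S_n\rightharpoonup\bar S\ \text{ in }L^{p'}(\Omega_T),\qquad \rho_n\to\rho\ \text{ a.e.},
\]
and $(\rho,u)$ solves \eqref{eq:mass}. Moreover $(\rho_n,\sqrt{\rho_n}u_n)\to(\rho,\sqrt\rho u)$ in $L^2(\Omega_T)$, and in $L^2(\Omega)$ for almost every $t$. The functions
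\[
e_n:=(S_n-S(\rho_n,Du)):(Du_n-Du)\ge0
\]
satisfy
\begin{equation}\label{eq:en}
\int_E(S_n:Du_n-e_n)\to\int_E\bar S:Du\qquad\text{for all measurable }E\subset\Omega_T .
\end{equation}
If $e_n\to0$ in measure, then $\bar S=S(\rho,Du)$.
\end{lemma}

\begin{proof}
By \eqref{eq:mass} and the Arzel\`a--Ascoli theorem, $\rho_n\to\rho$ in $C_w([0,T];L^r)$ for all $1<r<\infty$, and hence in $C([0,T];W^{-1,p'}(\Omega))$. Thus $\rho_nu_n\rightharpoonup\rho u$, and \eqref{eq:mass} holds in the limit. By (F4), $\|\rho_n(t)\|_2\to\|\rho_0\|_2=\|\rho(t)\|_2$. So $\rho_n(t)\to\rho(t)$ in $L^2$ for every $t$.

In the same way $\Pp(\rho_nu_n)$ converges in $C_w([0,T];L^2)$. Since $V_p$ embeds compactly into $\Ld$, it converges in $C([0,T];V_p')$. Pairing with $u_n$ gives $\int\rho_n|u_n|^2\to\int\rho|u|^2$, so the weak convergence of $\sqrt{\rho_n}u_n$ is strong.

By dominated convergence, $S(\rho_n,A)\to S(\rho,A)$ in $L^{p'}$ for every symmetric $A\in L^p(\Omega_T)$. This gives \eqref{eq:en}. If $e_n\to0$ in measure, then a subsequence converges uniformly on a set $E$ of almost full measure. Monotonicity and \eqref{eq:en} give $\int_E(\bar S-S(\rho,A)):(Du-A)\ge0$ for all $A$. We take $A=Du\pm\delta B$ and let $\delta\to0$.
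\end{proof}

\subsection{Solenoidal smoothing at a variable length}
Since $\Omega$ is Lipschitz, there are $N\in C_c^\infty(\R^d;\R^d)$ and $r_0>0$ such that $B(x+rN(x),2r)\subset\Omega$ for all $x\in\overline\Omega$ and $0<r\le r_0$, see \cite{EG}. Let $\ell:\overline\Omega\to(0,r_0]$ be $1$-Lipschitz. For $|y|<1$ put $\Phi_y(x)=x+\ell(x)(N(x)+y)$, and define
\[
\Kc_\ell F(x)=\int\eta(y)\,\nabla\Phi_y(x)^{\top}F(\Phi_y(x))\,dy=\int K(x,z)F(z)\,dz .
\]
The kernel is $K(x,z)=\ell(x)^{-d}\eta(y)\nabla\Phi_y(x)^\top$, evaluated at $y=(z-x)/\ell(x)-N(x)$. For almost every $x$ it is smooth in $z$ and supported in $B(x+\ell N,\ell)$, and
\begin{equation}\label{eq:K}
|K|+\ell\,|\nabla_zK|\lesssim\ell^{-d},\qquad |\nabla\Phi_y-\mathrm{Id}|\lesssim|\nabla\ell|+\ell .
\end{equation}
In particular $\Kc_\ell$ acts on distributions in $\Omega$.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item The adjoint $\Kc_\ell^*$ maps $\Ld$ into $\Vc$. Hence, if a distribution $Z$ vanishes on $\Vc$, then $\int_\Omega\Kc_\ell Z\cdot\xi=0$ for all $\xi\in\Ld$.
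\item Let $p\ge p_1$ and $v\in V_p$. Put $v_h=\Kc_\ell^*v$ with the constant length $\ell=h^{3/(d+2)}$. Then, as $h\to0$,
\[
v_h\to v\ \text{ in }V_p,\qquad \|\nabla v_h\|_\infty=O(1/h),\qquad \|v_h-v\|_2^2=o(h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\ell$ has a positive minimum, so $\Kc_\ell^*\xi\in C_c^\infty(\Omega)$. For smooth $g$ we have $\Kc_\ell\nabla g=\nabla\int\eta(y)\,g\circ\Phi_y\,dy$. Thus $\int\Kc_\ell^*\xi\cdot\nabla g=0$ for $\xi\in\Ld$.

(2) For a small constant $\ell$, each $\Phi_y$ is a diffeomorphism of $\R^d$ with $\|\Phi_y-\mathrm{id}\|_{C^2}\lesssim\ell$, and
\[
\Kc_\ell^*v=\int\eta(y)\Big(\frac{\nabla\Phi_y\,v}{\det\nabla\Phi_y}\Big)\circ\Phi_y^{-1}\,dy .
\]
This formula makes sense for all fields on $\R^d$ and gives the convergence in $W^{1,p}$. It also bounds $|\nabla v_h|$ by a multiple of the mean of $|v|+|\nabla v|$ over a ball of radius $C\ell$. That mean is $O(\ell^{-d/p_1})=O(1/h)$. Finally, $\Kc_\ell^*-\mathrm{Id}$ has norm $O(1)$ on $L^2$ and norm $O(\ell)$ from $H^1$ to $L^2$. By interpolation and density, $\|\Kc_\ell^*v-v\|_2=o(\ell^a)$ for $v\in H^a(\R^d)$ and $0<a<1$. We use the embedding $W^{1,p_1}\subset H^a$ with $a=\frac{d+2}6$.
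\end{proof}

Next we choose the length. It is the distance over which momentum diffuses in time $h$. The effective viscosity $\nu$ consists of a Newtonian part, a power-law part and a contribution of the convective stress.

\begin{lemma}\label{lem:ell}
Let $1<\beta<p<2$ and $2-p\le\theta\le1$, with $\kappa:=2-\theta d/\beta>0$. Let $L\ge1$, $h>0$ and $\varepsilon\ge0$. Given $G\ge1$ with $G-1\in L^p(\R^d)$, and $0\le R\in L^1(\R^d)$ with $R\not\equiv0$, put
\[
\hat G(x,r)=\sup_{r'\ge r}\Big(\fint_{B(x,Lr')}G^\beta\Big)^{1/\beta},\qquad
\hat R(x,r)=\sup_{r'\ge r}\fint_{B(x,Lr')}R,\qquad
\nu=\varepsilon+\hat G^{p-2}+(\hat R/\hat G)^\theta .
\]
Then the equation $r^2=h\,\nu(x,r)$ has exactly one root $r=\ell(x)>0$. The function $\ell$ is Lipschitz with constant $2d/(\kappa L)$, and
\begin{equation}\label{eq:below}
r^2\le(r/\ell(x))^\kappa\,h\,\nu(x,r)\qquad\text{for }0<r\le\ell(x).
\end{equation}
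\end{lemma}

\begin{proof}
As functions of $r$, both $\hat G$ and $\hat R$ are non-increasing, while $r^{d/\beta}\hat G$ and $r^d\hat R$ are non-decreasing. Hence $\nu$ is continuous in $r$, and $r^{\kappa-2}\nu$ is non-increasing. So $r^{-2}\nu$ decreases strictly from $\infty$ to $0$. This gives the root and \eqref{eq:below}.

Let $\ell'=\ell(x')\le\ell=\ell(x)$ and $\delta=|x-x'|/L$. The inclusion $B(x,Lr)\subset B(x',L(r+\delta))$ and its symmetric counterpart give $\nu(x',\ell)\ge(1+\delta/\ell)^{-2d}\nu(x,\ell)$. Therefore
\[
(\ell')^\kappa=h(\ell')^{\kappa-2}\nu(x',\ell')\ge h\ell^{\kappa-2}\nu(x',\ell)\ge(1+\delta/\ell)^{-2d}\ell^\kappa .
\]
By convexity, $\ell'\ge\ell-2d\delta/\kappa$.
\end{proof}

\subsection{The pressure over a delay interval}
In this subsection we assume the hypotheses of Theorem \ref{thm:main} and $p<2$. We fix
\begin{equation}\label{eq:par}
a_0=\frac{p(d+2)}4-\frac d2,\qquad \theta=1\ \text{ in case (A)},\qquad \theta=2-p\ \text{ in case (B)}.
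\end{equation}
In both cases $\theta d<2p$, so we can fix $\beta\in(1,p)$ with $\theta d<2\beta$. From now on, sums over $\vartheta$ run over $\vartheta\in\{\frac\theta2,1-\frac\theta2\}$. The next lemma is the only place where (A) and (B) are needed in full.

\begin{lemma}\label{lem:darcy}
There are $\delta_0>0$ and $a\in(0,a_0)$ with the following property. Let $A$ be a measurable matrix field on $\Omega$ with $|A-\tilde\rho\,\mathrm{Id}|\le\delta_0$ for some function $\rho_-\le\tilde\rho\le\rho_+$. Let $W\in\Ld$ and $F\in L^2(\Omega)$ satisfy $\Pp(AW-F)=0$. Suppose that
\[
|F|\le\sum_\vartheta(MR)^\vartheta G^{1-\vartheta},\qquad R=\fint_I|v(s)|^2\,ds,
\]
where $0\le G\in L^p(\Omega)$, $I$ is an interval and $v\in L^2(I;H^a(\R^d))$ is vector-valued. Then
\[
\|W\|_{L^1(\Omega)}\lesssim\sum_\vartheta\Nc^\vartheta\,\|G\|_{L^p(\Omega)}^{1-\vartheta},\qquad \Nc=\fint_I\|v(s)\|_{H^a}^2\,ds .
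\]
\end{lemma}

\begin{proof}
Let $\delta_0\le\rho_-/2$ and $\|\zeta\|_\infty\le1$. By the Lax--Milgram lemma there is exactly one $\phi\in\Ld$ with $\Pp(A^\top\phi-\zeta)=0$, and $\|\phi\|_2\lesssim1$. Then
\[
\int W\cdot\zeta=\int AW\cdot\phi=\int F\cdot\phi .
\]
So it suffices to estimate $\int_\Omega(MR)^\vartheta G^{1-\vartheta}|\phi|$.

\emph{Case (B).} With $\bar\rho=(\rho_-+\rho_+)/2$, the field $\phi$ is the fixed point of
\[
\phi\mapsto\Pp\big(\zeta/\bar\rho+(\mathrm{Id}-A^\top/\bar\rho)\phi\big).
\]
For small $\delta_0$ this map is a contraction of $L^m$. Hence $\|\phi\|_m\lesssim1$. Put $q=m'\le p$ and $a=\frac d{2m}$, so that $H^a\subset L^{2q}$. The condition $m>p_0/(p-p_0)$ says that $a<a_0$. By Minkowski's inequality, $\|MR\|_q\lesssim\|R\|_q\lesssim\Nc$. H\"older's inequality finishes this case.

\emph{Case (A).} Write $A^\top\phi=\zeta-\nabla\pi$, where $\pi\in H^1(\Omega)$ has median zero. Then $\pi$ solves the uniformly elliptic Neumann problem
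\[
\int_\Omega A^{-\top}(\nabla\pi-\zeta)\cdot\nabla g=0\qquad\text{for all }g\in H^1(\Omega).
\]
Testing with $(\pm\pi-k)_+$ for $k\ge0$ gives $\|\nabla(\pm\pi-k)_+\|_2^2\lesssim|\{\pm\pi>k\}|$. The Sobolev--Poincar\'e inequality and Stampacchia's iteration yield $\|\pi\|_\infty\lesssim1$. Testing with $\pi$ times a squared cut-off function then gives $\int_{B\cap\Omega}|\phi|^2\lesssim r$ for all balls $B$ of radius $r\le1$. For $r>1$ this bound is trivial.

Put $\Lambda=|\phi|^{2/p}1_\Omega$, so that $\fint_{B(x,r)}\Lambda^p\lesssim r^{-2}$. Since $M$ is bounded on $L^p$,
\[
\fint_{B(x,r)}M\Lambda\lesssim\Big(\fint_{B(x,2r)}\Lambda^p\Big)^{1/p}+\sup_{r'\ge r}\fint_{B(x,r')}\Lambda\lesssim r^{-2/p}.
\]
Thus (F3) applies to the weight $M\Lambda$ with $a=\frac32-\frac1{2q}(3-\frac2p)$. This number tends to $\frac1p$ as $q\downarrow1$. Assumption (A) is the inequality $5p^2-6p-4>0$, that is, $\frac1p<a_0$. So we may fix $q>1$ with $a<a_0$. Using $\int\Lambda\lesssim1$, (F1), Minkowski's inequality and (F3), we find
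\[
\int MR\;\Lambda\lesssim\|MR\|_{L^q(\Lambda\,dx)}\lesssim\|R\|_{L^q(M\Lambda\,dx)}\lesssim\Nc .
\]
In this case $\vartheta=\frac12$, and
\[
\int_\Omega(MR)^{1/2}G^{1/2}|\phi|\le\Big(\int MR\;\Lambda\Big)^{1/2}\Big(\int_\Omega G|\phi|^{2/p'}\Big)^{1/2}\lesssim\Nc^{1/2}\|G\|_{L^p(\Omega)}^{1/2}.\qedhere
\]
\end{proof}

\subsection{Test functions for a constant density}
Let $Q\subset\R^{1+d}$ be an open cube, and let $\rho_Q\in[\rho_-,\rho_+]$ and $\mu>0$ be constants. For $H\in C_c^\infty(Q;\R^{d\times d})$ let $y$ be the decaying solution of
\begin{equation}\label{eq:stokes}
-\rho_Q\partial_ty-\mu\Delta y+\nabla\pi=-\dv H,\qquad \dv y=0\qquad\text{in }\R^{1+d}
\end{equation}
that vanishes for large $t$. We put
\[
\Uc H=H-2\mu\nabla y,\qquad \Sc y=\Big(\sum_{j\ge0}h_j^{-1}|\Delta_j*y|^2\Big)^{1/2}.
\]
The square function $\Sc$ measures half a derivative in time.

\begin{lemma}\label{lem:stokes}
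Let $1<r<\infty$.
\begin{enumerate}
\item $\Uc$ is an isometry in $L^2(\R^{1+d})$. It is bounded in $L^r$, with a norm independent of $\rho_Q$ and $\mu$.
\item $\|\Sc y\|_r\le C\|H\|_r$ and $\|\Delta_j*y\|_\infty\le Ch_j^{1/2}\|H\|_\infty$, where $C=C(r,\mu,\rho_\pm)$.
\item If $H_n\rightharpoonup^*0$ in $L^\infty$, then $y_n\to0$ locally uniformly. On compact sets disjoint from $\overline Q$, also $\nabla y_n\to0$ uniformly and $\partial_ty_n$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
In Fourier variables $(\tau,\xi)$ let $P_\xi$ be the orthogonal projection onto $\xi^\perp$. Then $\Pi\hat H=|\xi|^{-2}(P_\xi\hat H\xi)\otimes\xi$ is an orthogonal projection on matrices, and $\Uc$ has the unitary symbol
\[
(\mathrm{Id}-\Pi)-\frac{\mu|\xi|^2+i\rho_Q\tau}{\mu|\xi|^2-i\rho_Q\tau}\,\Pi .
\]
The Marcinkiewicz theorem and a rescaling of time give (1). The symbol of $H\mapsto\sum_j\pm h_j^{-1/2}\Delta_j*y$ is the product of
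\[
\sum_j\pm|h_j\tau|^{-1/2}\hat\Delta_0(h_j\tau)\qquad\text{and}\qquad
\hat H\mapsto\frac{-i|\tau|^{1/2}P_\xi\hat H\xi}{\mu|\xi|^2-i\rho_Q\tau}.
\]
Both factors satisfy the Marcinkiewicz conditions, so (F2) gives the first bound in (2).

Next, $y(t,x)=\int_t^\infty\!\int O(s-t,x-z)H(s,z)\,dz\,ds$, where $O$ is a spatial derivative of the Oseen kernel. It obeys the classical bounds $|\partial_t^i\nabla^lO(t,x)|\le C(\sqrt t+|x|)^{-d-1-2i-l}$ for $t>0$. Extend $O$ by zero to $t<0$. Then $O\in L^1_{\rm loc}(\R^{1+d})$ and $\|O(\cdot+h,\cdot)-O\|_{L^1}\le C|h|^{1/2}$. This gives the second bound in (2) and the first claim in (3). Away from the origin, $\nabla^lO$ is bounded and $\partial_t\nabla^lO$ is a locally finite measure. So $y_n$ and $\nabla y_n$ are locally equi-Lipschitz outside $\overline Q$, which gives the rest of (3).
\end{proof}

\section{An intermediate range of exponents}\label{sec:vac}

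We now prove Theorem \ref{thm:vac}. As in \cite{Zh}, we show that the defect of the dissipation is a singular measure in time. The exponent $p_1$ is reached by comparing $u$, on an interval of length $h$, with the field $v_h$ of Lemma \ref{lem:K}.

\subsection{Proof of Theorem \ref{thm:vac}, Step 1: Approximation}
Choose finite-dimensional spaces $\Vc_1\subset\Vc_2\subset\dots\subset\Vc$ whose union is dense in $\Vc$ for the $C^1$ norm. Choose smooth, positive and uniformly bounded $\rho_{0,n}\to\rho_0$ in $L^2$, and $u_{0,n}\in\Vc_n$ with $u_{0,n}\to u_0$ in $L^2$. We use the standard semi-Galerkin scheme \cite{AKM,FR}. It gives $u_n\in H^1(0,T;\Vc_n)$ and a density $\rho_n$ transported by $u_n$, with these initial values, such that the momentum equation holds when tested with $\Vc_n$. Indeed, for a given transporting field the momentum equation is an ordinary differential equation with positive definite mass matrix and monotone nonlinearity, and Schauder's theorem applies by the energy estimate.

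For $v\in\Vc_n$ we test with $u_n-v$ and obtain
\begin{equation}\label{eq:reln}
\frac d{dt}\frac12\int_\Omega\rho_n|u_n-v|^2+\int_\Omega S_n:D(u_n-v)=\int_\Omega\rho_n\big(f-(u_n\cdot\nabla)v\big)\cdot(u_n-v).
\end{equation}
The choice $v=0$ and Korn's inequality give the bounds required in Lemma \ref{lem:comp}. For $\xi\in\Vc_k$ and $n\ge k$, the derivative of $\int\rho_nu_n\cdot\xi$ is at most $C_\xi(1+\|S_n\|_{p'}+\|f\|_2)$, which gives the equicontinuity. Hence the lemma applies. The limit satisfies \eqref{eq:mom} and, by \eqref{eq:en}, also \eqref{eq:energy}, both with $\bar S$ in place of $S(\rho,Du)$. It remains to show that $e_n\to0$ in measure.

\subsection{Proof of Theorem \ref{thm:vac}, Step 2: Identification of the stress}
We may assume that $(\int_\Omega e_n\,dx)\,dt$ converges weakly-$*$ to a measure $\mathfrak m\ge0$ on $[0,T]$. Put $\mathcal R_v=\frac12\int_\Omega\rho|u-v|^2$. By \eqref{eq:reln}, \eqref{eq:en} and density, there is a set of times of full measure such that, for all $t_0<t$ in this set and all $v\in\Vc$,
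\begin{equation}\label{eq:rel}
\mathcal R_v(t)+\mathfrak m((t_0,t))\le\mathcal R_v(t_0)+\int_{t_0}^t\!\int_\Omega\Big(\rho\big(f-(u\cdot\nabla)v\big)\cdot(u-v)-\bar S:D(u-v)\Big).
\end{equation}
Let $t_0$ also be a Lebesgue point of $u\in L^p(0,T;V_p)$ and of $\|\bar S\|_{p'}^{p'}$. Take $v=(u(t_0))_h$ from Lemma \ref{lem:K}, and put $I=(t_0,t_0+h)$. Then
\[
\mathcal R_v(t_0)=o(h),\qquad \|\nabla v\|_\infty\le C/h,\qquad \int_I\|u-v\|_{V_p}^p\,dt=o(h).
\]
By H\"older's inequality the term with $\bar S$ is $o(h)$. In the convective term we write $u=(u-v)+v$. The exponent $2p_1'$ is the Sobolev exponent of $p_1$, so
\[
\Big|\int_\Omega\rho\,(u\cdot\nabla)v\cdot(u-v)\Big|\le\frac Ch\mathcal R_v+C\|v\|_{2p_1'}\|\nabla v\|_{p_1}\|u-v\|_{2p_1'}\le\frac Ch\mathcal R_v+C\|u-v\|_{V_p}.
\]
The force term is at most $\mathcal R_v/h+Ch\|f\|_2^2$. Altogether, for almost every $t\in I$,
\[
\mathcal R_v(t)+\mathfrak m((t_0,t))\le o(h)+\frac Ch\int_{t_0}^t\mathcal R_v .
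\]
Gronwall's lemma gives $\mathcal R_v=o(h)$ on $I$, and then $\mathfrak m(I)=o(h)$. This holds for almost every $t_0$, so $\mathfrak m$ is singular. Hence there are compact sets $E\subset[0,T]$ of almost full Lebesgue measure with $\mathfrak m(E)=0$. For these, $\limsup_n\int_{E\times\Omega}e_n\le\mathfrak m(E)=0$. Thus $e_n\to0$ in measure, and Theorem \ref{thm:vac} is proved.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Approximate solutions}
By Theorem \ref{thm:vac} and (F4) we may assume $p<2$. Let $0<\varepsilon_n\le1$ with $\varepsilon_n\to0$. The stress $S(\rho,A)+\varepsilon_nA$ satisfies \eqref{eq:S} with exponent $2\ge p_1$. Let $(\rho_n,u_n)$ be a corresponding solution from Theorem \ref{thm:vac}, and put $S_n=S(\rho_n,Du_n)$. By (F4), $\rho_-\le\rho_n\le\rho_+$. The energy inequality gives
\begin{equation}\label{eq:bounds}
\|u_n\|_{L^\infty(0,T;L^2)}+\|\nabla u_n\|_{L^p}+\|S_n\|_{L^{p'}}+\sqrt{\varepsilon_n}\|\nabla u_n\|_{L^2}\lesssim1 .
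\end{equation}
By interpolation and the embedding $W^{1,p}\subset H^{2a_0/p}$,
\begin{equation}\label{eq:interp}
\|u_n\|_{L^{\bar p}(\Omega_T)}+\|u_n\|_{L^2(0,T;H^{a_0}(\R^d))}\lesssim1,\qquad \bar p=\frac{p(d+2)}d>2 .
\end{equation}
Lemma \ref{lem:comp} applies as in Section \ref{sec:vac}. Fix $p_2\in(2,\bar p)$. Since $\rho_n\geq\rho_-$, we have
\begin{equation}\label{eq:strong}
u_n\to u\ \text{ in }L^{p_2}(\Omega_T),\qquad \varepsilon_nDu_n\to0\ \text{ in }L^2(\Omega_T).
\end{equation}
The limit satisfies \eqref{eq:mass}, and it satisfies \eqref{eq:mom} and \eqref{eq:energy} with $\bar S$ in place of $S(\rho,Du)$. Again it remains to show that $e_n\to0$ in measure.

\subsection{The time-delayed momentum balance}
In this subsection we omit the index $n$. No constant depends on it. The numbers $\theta,\beta,a,\delta_0$ are those of Lemma \ref{lem:darcy} and the paragraph before it. We put
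\[
W_j=\Delta_j*u\quad\text{(in time)},\qquad \bar u_j=\eta_{h_j^{1/10}}*u\quad\text{(in space)}.
\]

\begin{proposition}\label{prop:delay}
Let $J\Subset(0,T)$ be an interval and $0\le\gamma\le\frac12$. There is $j_0$ such that for $j\ge j_0$ we can write $W_j=W_j'+W_j''$ on $J\times\Omega$, with
\[
\sum_{j\ge j_0}h_j^{-1}\|W_j'\|_{L^2(J\times\Omega)}^2\lesssim1,\qquad
\|W_j''\|_{L^1(J\times\Omega)}\lesssim h_j^{1/2}\sum_\vartheta\Nc_j^\vartheta ,
\]
where
\[
\Nc_j=\int_J\fint_{t-h_j}^{t+h_j}\Big(h_j^\gamma\|u(s)\|_{H^a}^2+h_j^{-\gamma}\|u(s)-\bar u_j(t)\|_{H^a}^2\Big)\,ds\,dt .
\]
\end{proposition}

\begin{proof}
\emph{Step 1} (the length). Put
\[
G=1+MM_t|\nabla u|+\Big(\sum_j|\nabla W_j|^2\Big)^{1/2}.
\]
By (F2) and \eqref{eq:bounds}, $\|G-1\|_{L^p(\R^{1+d})}\lesssim1$. Fix $j$, and fix $t\in J$ outside a null set. We write $h=h_j$, $I=(t-h,t+h)$, $W=W_j(t)$, $G=G(t)$, $\bar u=\bar u_j(t)$ and
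\[
w(s)=u(s)-\bar u,\qquad R=\fint_I\big(h^\gamma|u(s)|^2+h^{-\gamma}|w(s)|^2\big)\,ds .
\]
From the definition of $G$, from \eqref{eq:bounds} and from $d\le3$ we get
\begin{equation}\label{eq:w}
\fint_I|\nabla w(s)|\,ds\lesssim G,\qquad \|\nabla\bar u\|_\infty\lesssim h^{-1/4},\qquad \|R\|_1\lesssim h^{-1/2}.
\end{equation}
If $R\equiv0$, then $W=0$ and we set both parts to zero at this time. Otherwise let $\ell$ be given by Lemma \ref{lem:ell}. Since $\hat G\ge1$, we have $\ell^2\lesssim h+h^{1/2}\ell^{-d}$. So $\ell\to0$ uniformly as $j\to\infty$.

We first fix a large $L\ge\|N\|_\infty+2$ and then a large $j_0$. By \eqref{eq:K} we can arrange that, for $j\geq j_0$, we have $I\Subset(0,T)$, the operator $\Kc=\Kc_\ell$ is defined, and $|\nabla\Phi_y-\mathrm{Id}|\le\delta_0/\rho_+$. Then
\[
A(x)=\int K(x,z)\rho(t,z)\,dz
\]
is admissible in Lemma \ref{lem:darcy}. The operator $\Kc$ is the same for all $s\in I$.

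\emph{Step 2} (the Darcy law). Let $\xi\in\Vc$. We test the momentum equation with $\psi_j(s-t)\xi$ and the continuity equation with $\psi_j(s-t)\,\bar u\cdot\xi$, and subtract. It follows that
\begin{align*}
Z={}&\int_I\Delta_j(s-t)\rho w\,ds-\dv\int_I\psi_j(s-t)\big(\rho w\otimes u-S-\varepsilon Du\big)\,ds\\
&+\int_I\psi_j(s-t)\rho\big(f-(u\cdot\nabla)\bar u\big)\,ds
\end{align*}
vanishes on $\Vc$. In other words, $Z$ is the gradient of the pressure accumulated over $I$. By Lemma \ref{lem:K},
\begin{equation}\label{eq:darcy}
\Pp(AW-F)=0,\qquad\text{where } F:=AW-\Kc Z .
\end{equation}
Since $\Delta_j$ is even with mean zero, $\int_I\Delta_j(s-t)w(s)\,ds=W$. Therefore $F=F_1-F_2+F_3-F_4$, with
\begin{align*}
F_1(x)&=\int K(x,z)\rho(t,z)\big(W(x)-W(z)\big)\,dz,\\
F_2&=\int_I\Delta_j(s-t)\,\Kc\big((\rho(s)-\rho(t))w(s)\big)\,ds,\\
F_3&=\Kc\dv\int_I\psi_j(s-t)\big(\rho w\otimes u-S-\varepsilon Du\big)\,ds,\\
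F_4&=\Kc\int_I\psi_j(s-t)\rho\big(f-(u\cdot\nabla)\bar u\big)\,ds .
\end{align*}

\emph{Step 3} (pointwise bounds). Fix $x\in\Omega$ outside a null set, and put $b=\sum_\vartheta(MR)^\vartheta(M_\beta G)^{1-\vartheta}$. We will use that $\hat R\le MR(x)$ and $\hat G\le M_\beta G(x)$ at every radius.

For $F_1$ let $r_i=2^{-i}\ell(x)$ and $B_i=B(x,Lr_i)$. By telescoping, Poincar\'e's inequality and \eqref{eq:below},
\[
|F_1(x)|\lesssim\sum_{i\ge0}r_i\fint_{B_i}|\nabla W|
\lesssim\sqrt h\sum_{i\ge0}2^{-i\kappa/2}\Big(\sqrt\varepsilon+\hat G^{\frac p2-1}+(\hat R/\hat G)^{\frac\theta2}\Big)\fint_{B_i}|\nabla W| ,
\]
where $\hat G$ and $\hat R$ are evaluated at $(x,r_i)$. The last mean is at most $M(\nabla W)(x)$, and it is also at most $\hat G$. By H\"older's inequality it satisfies in addition
\[
\fint_{B_i}|\nabla W|\le\Big(\fint_{B_i}\big(G^{\frac p2-1}|\nabla W|\big)^{\frac2p}\Big)^{\frac p2}\Big(\fint_{B_i}G\Big)^{1-\frac p2}
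\le M_{2/p}\big(G^{\frac p2-1}\nabla W\big)(x)\,\hat G^{1-\frac p2}.
\]
We use one of these three bounds for each term in the bracket and get
\begin{equation}\label{eq:F1}
|F_1|\lesssim\sqrt h\Big(\sqrt\varepsilon\,M(\nabla W)+M_{2/p}\big(G^{\frac p2-1}\nabla W\big)+b\Big).
\end{equation}

From now on $\hat G$ and $\hat R$ are evaluated at $(x,\ell(x))$. Put $\ell'=\sqrt h\,(\hat R/\hat G)^{\theta/2}\le\ell$. Then
\begin{equation}\label{eq:lprime}
\ell'\hat G+\frac{h\hat R}{\ell'}\lesssim\sqrt h\,b,\qquad
\Big(\fint_{I\times B_0}|u|^2\Big)^{1/2}\Big(\fint_{I\times B_0}|w|^2\Big)^{1/2}\le\hat R .
\end{equation}
In $F_2(x)$ we split $w=(w-\tilde w)+\tilde w$ with $\tilde w=\eta_{\ell'}*w$. Only values of $w$ in $B(x+\ell N,2\ell)\subset B_0$ enter. By \eqref{eq:w}, the part $w-\tilde w$ contributes at most $C\ell'\hat G$. For the other part we fix $s\in I$ and test the continuity equation between the times $t$ and $s$ with $z\mapsto K(x,z)\tilde w(s,z)$. This gives
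\[
\Big|\int K(x,z)\big(\rho(s,z)-\rho(t,z)\big)\tilde w(s,z)\,dz\Big|
\lesssim\frac h{\ell'}\Big(\fint_{I\times B_0}|u|^2\Big)^{1/2}\Big(\fint_{B_0}|w(s)|^2\Big)^{1/2}.
\]
Averaging in $s$ and using \eqref{eq:lprime}, we obtain $|F_2|\lesssim\sqrt h\,b$.

In $F_3$ the divergence falls on $K$ and costs a factor $1/\ell$. The convective part is thus at most $Ch\hat R/\ell\lesssim\sqrt h\,b$. For the viscous parts put $S^j=h_j^{-1}\psi_j*S$ and $D^j=h_j^{-1}\psi_j*Du$. Since $\ell^2\ge h\hat G^{p-2}$ and $\ell^2\ge h\varepsilon$,
\[
|F_3|\lesssim\sqrt h\Big(b+(M_\beta G)^{1-\frac p2}MS^j+\sqrt\varepsilon\,MD^j\Big).
\]
Finally, \eqref{eq:w} gives $|F_4|\lesssim h^{3/4}MM_t(|f|+|u|)$.

\emph{Step 4} (summation). We have shown that $|F|\lesssim\sqrt{h_j}\,(\alpha_j+b)$, where
\[
\alpha_j=\sqrt\varepsilon\,M\big(|\nabla W_j|+|D^j|\big)+M_{2/p}\big(G^{\frac p2-1}\nabla W_j\big)+(M_\beta G)^{1-\frac p2}MS^j+h_j^{1/4}MM_t(|f|+|u|).
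\]
We claim that $\sum_j\|\alpha_j\|^2_{L^2(J\times\Omega)}\lesssim1$. For the first and the last term this follows from (F2) and \eqref{eq:bounds}. Since $2/p<2$, the second term contributes at most
\[
C\int_{\R^{1+d}}G^{p-2}\sum_j|\nabla W_j|^2\le C\int_{\R^{1+d}}\Big(\sum_j|\nabla W_j|^2\Big)^{p/2}\lesssim1 .
\]
For the third term we use H\"older's inequality with $\frac{2-p}p+\frac2{p'}=1$. By $\beta<p$, (F1) and (F2), it contributes at most
\[
\|M_\beta G\|_{L^p(J\times\Omega)}^{2-p}\Big\|\Big(\sum_j|MS^j|^2\Big)^{1/2}\Big\|_{L^{p'}}^2\lesssim1 .
\]

The functions $\ell$, $A$ and $F$ are measurable in $(t,x)$. Split $F=F'+F''$ with $F'=F\alpha_j/(\alpha_j+b)$, so that $|F'|\lesssim\sqrt{h_j}\,\alpha_j$ and $|F''|\lesssim\sqrt{h_j}\,b$. The Lax--Milgram lemma gives $W_j'\in L^2(J;\Ld)$ with $\Pp(AW_j'-F')=0$ and $\|W_j'\|_2\lesssim\sqrt{h_j}\|\alpha_j\|_2$. This is the first estimate.

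By \eqref{eq:darcy}, the remainder $W_j''=W_j-W_j'$ satisfies $\Pp(AW_j''-F'')=0$ for almost every $t$. We apply Lemma \ref{lem:darcy} with $v=(h^{\gamma/2}u,h^{-\gamma/2}w)$ and with $M_\beta G$ in place of $G$. Integration over $J$ and H\"older's inequality give the second estimate.
\end{proof}

We use the proposition twice. The first application gives some regularity in time, which makes $\Nc_j$ small in the second. We write $\delta_hg(t)=g(t+h)-g(t)$.

\begin{corollary}[Half a time derivative]\label{cor:half}
For every interval $J\Subset(0,T)$ there are $\gamma_0>0$ and a splitting $u=u'+u''$ such that
\begin{equation}\label{eq:half1}
\sum_{j\ge0}h_j^{-1}\sup_{|h|<h_j}\|\delta_hu'\|_{L^2(\R\times\Omega)}^2\lesssim1
\end{equation}
and, for all small $|h|$,
\begin{equation}\label{eq:half2}
\|\delta_hu\|_{L^1(J\times\Omega)}\lesssim|h|^{1/2},\qquad \|\delta_hu''\|_{L^1(J\times\Omega)}\lesssim|h|^{1/2+\gamma_0}.
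\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:delay} on an interval $J'$ with $J\Subset J'\Subset(0,T)$, and extend $W_j'$ and $W_j''$ by zero. If $j_0$ is large, \eqref{eq:tele} gives
\[
u=\omega_{j_0}*\omega_{j_0}*u+\sum_{j>j_0}k_j*(W_j'+W_j'')
\]
for times in a neighbourhood of $\overline J$. The first term is Lipschitz in time with values in $L^2$. For the others we use
\begin{equation}\label{eq:kj}
\|\delta_h(k_j*g)\|_r\lesssim\min\{1,|h|/h_j\}\,\|g\|_r .
\end{equation}

First let $\gamma=0$. Then $\Nc_j\lesssim1$ by \eqref{eq:interp}, so $\|W_j\|_{L^1(J'\times\Omega)}\lesssim h_j^{1/2}$. Summing \eqref{eq:kj} gives the first bound in \eqref{eq:half2}. It holds for every $J$, and hence also for $J'$.

By interpolation with $L^{\bar p}$, the norm $\|\delta_hu\|_{L^2(J'\times\Omega)}$ is bounded by a positive power of $|h|$. Also $\|u-\bar u_j\|_{L^2}\lesssim h_j^{a_0/10}$. Since $a<a_0$, interpolation with \eqref{eq:interp} gives $\gamma\in(0,\frac12]$ with
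\[
\int_{J'}\fint_{t-h_j}^{t+h_j}\|u(s)-\bar u_j(t)\|_{H^a}^2\,ds\,dt\lesssim h_j^{2\gamma}.
\]
We apply the proposition again with this $\gamma$. Now $\Nc_j\lesssim h_j^\gamma$, so $\|W_j''\|_1\lesssim h_j^{1/2+\gamma_0}$ with $\gamma_0=\gamma\theta/2<\frac12$. Put $u'=\sum_{j>j_0}k_j*W_j'$ and $u''=u-u'$. Summing \eqref{eq:kj} gives the second bound in \eqref{eq:half2}. For $|h|<h_i$ it also gives
\[
h_i^{-1/2}\|\delta_hu'\|_2\lesssim\sum_{j>j_0}2^{-|i-j|/2}h_j^{-1/2}\|W_j'\|_2 .
\]
Young's inequality for sequences yields \eqref{eq:half1}.
\end{proof}

\subsection{The error from freezing the density}
We restore the index $n$. Fix $q\in(1,p)$ and an interval $J\Subset(0,T)$. With $c_{n,j}=\eta_{\sqrt{h_j}}*u_n$ (in space), define $g_n\geq0$ by
\[
g_n(t)^2=\sum_{j\ge0}h_j^{-1}\Big(\fint_{t-h_j}^{t+h_j}|u_n'(s)-u_n'(t)|^2\,ds+|u_n(t)-c_{n,j}(t)|^2\Big).
\]
Then
\begin{equation}\label{eq:g}
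\|g_n\|_{L^p(J\times\Omega)}\lesssim1 .
\end{equation}
For the first part of the sum this is \eqref{eq:half1}. For the second, note that $(u_n-\eta_r*u_n)/r$ arises from $\nabla u_n$ by the symbol $-i(1-\hat\eta(\xi))\xi/|\xi|^2$, evaluated at $r\xi$. Since $\eta$ is radial, the derivatives of order $l$ of this symbol are $O(|\xi|^{-l}\min\{|\xi|,|\xi|^{-1}\})$. So (F2) applies.

Let $Q$ be a space-time cube whose concentric triple $3Q$ lies in $J\times\Omega$, and let $\rho_Q\in[\rho_-,\rho_+]$. Put $\sigma_n=\rho_n-\rho_Q$. Replacing $\rho_n$ by $\rho_Q$ in the inertial term produces the error
\[
E_n(\varphi)=\int_{\Omega_T}\sigma_nu_n\cdot\big(\partial_t\varphi+(u_n\cdot\nabla)\varphi\big).
\]

\begin{lemma}\label{lem:err}
Let $\varphi_n\in C_c^\infty(2Q;\R^d)$ tend to zero uniformly. Suppose that $\nabla\varphi_n$ is bounded in every $L^r$ with $r<\infty$, and that $\sup_{n,j}h_j^{-1/2}\|\Delta_j*\varphi_n\|_\infty<\infty$. Then, as $n\to\infty$,
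\[
|E_n(\varphi_n)|\le C\,\|\sigma_n\|_{L^{2q'}(3Q)}\,\|g_n\|_{L^q(3Q)}\,\|\Sc\varphi_n\|_{L^{2q'}}+o(1),
\]
where $C$ depends only on $q$ and $\omega$.
\end{lemma}

\begin{proof}
Decompose $\varphi_n$ by \eqref{eq:tele} with a large $i$. The series converges in $C^1$. The time derivative of $\omega_i*\omega_i*\varphi_n$ tends to zero uniformly, and its gradient tends to zero weakly in every $L^r$. By \eqref{eq:strong}, $\sigma_nu_n\otimes u_n$ converges strongly in $L^{p_2/2}$. So this term contributes $o(1)$.

We omit $n$ and put $\varphi_j=\Delta_j*\varphi$. Since $\dv u=0$, the function $\sigma$ solves the continuity equation. For fixed $t$ we test it with $(s,x)\mapsto k_j(s-t)\,c_j(t,x)\cdot\varphi_j(t,x)$. We integrate in $t$ and subtract the result from $E(k_j*\varphi_j)$. This gives $E(k_j*\varphi_j)=\mathrm I_j+\mathrm{II}_j$, with
\begin{align*}
\mathrm I_j&=\iiint\sigma(s)\,k_j'(s-t)\,\big(u(s)-c_j(t)\big)\cdot\varphi_j(t)\,dx\,ds\,dt,\\
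\mathrm{II}_j&=\iiint\sigma(s)\,k_j(s-t)\Big[\big(u(s)-c_j(t)\big)\cdot(u(s)\cdot\nabla)\varphi_j(t)-\varphi_j(t)\cdot(u(s)\cdot\nabla)c_j(t)\Big]dx\,ds\,dt .
\end{align*}
For large $i$, only points with $(s,x),(t,x)\in3Q$ contribute.

Let $|h|<h_j$. The functions $u(\cdot+h)-c_j$ and $\sqrt{h_j}\,\nabla c_j$ are $O(\sqrt{h_j})$ in $L^1(J\times\Omega)$, by \eqref{eq:half2} and \eqref{eq:bounds}. They are bounded in $L^{\bar p}$. Hence they are $O(h_j^{\gamma_1})$ in $L^{p_2}(J\times\Omega)$ for some $\gamma_1\in(0,\gamma_0]$. The assumptions on $\varphi_n$ then give $\mathrm{II}_j=O(h_j^{\gamma_1})$, uniformly in $n$.

In $\mathrm I_j$ we write
\[
u(s)-c_j(t)=\big(u''(s)-u''(t)\big)+\big(u'(s)-u'(t)\big)+\big(u(t)-c_j(t)\big).
\]
By \eqref{eq:half2}, the first part contributes $O(h_j^{-1}h_j^{1/2+\gamma_0}h_j^{1/2})=O(h_j^{\gamma_0})$. For the other two parts we use $|k_j'|\lesssim h_j^{-2}$ and the Cauchy--Schwarz inequality in $s$ and in $j$. Their sum over $j>i$ is at most
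\[
C\int_{3Q}\big(M_t(\sigma^21_{3Q})\big)^{1/2}\,g\;\Sc\varphi .
\]
H\"older's inequality with exponents $2q',q,2q'$ gives the main term. The remaining terms add up to $O(h_i^{\gamma_1})$, uniformly in $n$, and $i$ is arbitrary.
\end{proof}

\subsection{Convergence of the stress}
Put
\[
\Gamma_n=\nabla u_n-\nabla u,\qquad \Sigma_n=S_n-\bar S,\qquad \Xi_n=|\Gamma_n|+|\Sigma_n|^{1/(p-1)}.
\]
The sequence $\Xi_n$ is bounded in $L^p(\Omega_T)$. For $\lambda\in\{2,4,8,\dots\}$ let
\[
\mu=\lambda^{p-2},\qquad X_n=\Sigma_n+\mu\Gamma_n,\qquad Y_n=\Sigma_n-\mu\Gamma_n,\qquad X_n^\lambda=X_n1_{\{\Xi_n\le\lambda\}}.
\]
Then $X_n,Y_n\rightharpoonup0$ in $L^p$. Since $p<2$, we have
\begin{equation}\label{eq:XY}
|X_n|^2-|Y_n|^2=4\mu\,\Sigma_n:\Gamma_n,\qquad |X_n^\lambda|\le2\,\Xi_n^{p-1},\qquad |Y_n|\le2\mu\,\Xi_n\ \text{ on }\{\Xi_n>\lambda\}.
\end{equation}
Define $\Theta_\lambda(z)=\lambda^p\min\{(z/\lambda)^{(p-1)q'},(z/\lambda)^q\}$ for $z\geq0$. Because $q<p<(p-1)q'$, the sum over all dyadic $\lambda$ satisfies $\sum_\lambda\Theta_\lambda(z)\lesssim z^p$. We pass to a subsequence such that, for every $\lambda$,
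\[
X_n^\lambda\rightharpoonup^*X^\lambda\ \text{ in }L^\infty(\Omega_T),\qquad \int_{\Omega_T}\Theta_\lambda(\Xi_n)\to\bar\Theta_\lambda .
\]
Then $\sum_\lambda\bar\Theta_\lambda<\infty$, so $\bar\Theta_\lambda\to0$ as $\lambda\to\infty$.

\begin{proposition}\label{prop:key}
For every compact cube $Q_0\subset\Omega_T$ and every $\lambda$,
\[
\limsup_{n\to\infty}\int_{Q_0\cap\{\Xi_n\le\lambda\}}\Sigma_n:\Gamma_n\le C\,\bar\Theta_\lambda ,
\]
where $C$ depends only on $d$ and $q$.
\end{proposition}

\begin{proof}
Choose $J\Subset(0,T)$ such that $J\times\Omega$ is a neighbourhood of $Q_0$. Divide $Q_0$, up to a null set, into congruent open cubes $Q$ with $3Q\subset J\times\Omega$. Let $\rho_Q$ be the mean of $\rho$ over $3Q$. We fix $\lambda$ and one of these cubes.

\emph{Step 1} (the test function). Choose $H_n\in C_c^\infty(Q)$ with $\|H_n\|_\infty\le4\lambda^{p-1}$ and
\begin{equation}\label{eq:H}
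H_n-1_Q(X_n^\lambda-X^\lambda)\to0\qquad\text{in every }L^r,\ r<\infty .
\end{equation}
Then $H_n\rightharpoonup^*0$. Let $y_n$ solve \eqref{eq:stokes} with these data. Take $\chi\in C_c^\infty(2Q;[0,1])$ with $\chi=1$ near $\overline Q$. Let $\Bc$ be the operator from (F5) on the spatial section of $2Q$. The function $\nabla\chi\cdot y_n=\dv(\chi y_n)$ has mean zero at each time, so
\[
\varphi_n=\chi y_n-\Bc(\nabla\chi\cdot y_n)
\]
is an admissible test function.

The operator $\Bc$ commutes with $\partial_t$. By Lemma \ref{lem:stokes}(3), the fields $(1-\chi)y_n$ and $\Bc(\nabla\chi\cdot y_n)$ therefore tend to zero in every $L^r(\Omega_T)$ together with their gradients, and their time derivatives tend to zero weakly. Moreover $\nabla y_n\rightharpoonup0$ in every $L^r$.

We insert $\varphi_n$ into the momentum equation and write $\rho_n=\rho_Q+\sigma_n$ in the inertial term. By \eqref{eq:strong}, the terms with $f$, with $\varepsilon_n$ and with $\rho_Qu_n\otimes u_n$ are $o(1)$. So are the contributions of the two fields just discussed. What remains is
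\[
\rho_Q\int_{\Omega_T}u_n\cdot\partial_ty_n-\int_{\Omega_T}S_n:\nabla y_n+E_n(\chi y_n)=o(1).
\]
On the other hand, multiplying \eqref{eq:stokes} by $u_n$ gives
\[
\rho_Q\int_{\Omega_T}u_n\cdot\partial_ty_n=\int_{\Omega_T}(\mu\nabla y_n-H_n):\nabla u_n .
\]
Since $H_n$ and $\nabla y_n$ tend to zero weakly, we may replace $\nabla u_n$ by $\Gamma_n$ and $S_n$ by $\Sigma_n$. Thus
\begin{equation}\label{eq:id}
\int_{\Omega_T}\big(H_n:\Gamma_n+Y_n:\nabla y_n\big)=E_n(\chi y_n)+o(1).
\end{equation}

\emph{Step 2} (use of the isometry). Multiply \eqref{eq:id} by $2\mu$, and insert $2\mu\Gamma_n=X_n-Y_n$ and $2\mu\nabla y_n=H_n-\Uc H_n$. The left-hand side becomes $\int(H_n:X_n-Y_n:\Uc H_n)$. Outside $Q$, the function $\Uc H_n$ tends to zero almost everywhere and is bounded in every $L^r$. So it tends to zero in $L^{p'}(\Omega_T\setminus Q)$.

Now we use \eqref{eq:H}. The fixed functions $1_QX^\lambda$ and $\Uc(1_QX^\lambda)$ contribute $o(1)$, because $X_n,Y_n\rightharpoonup0$. We arrive at
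\[
\int_Q|X_n^\lambda|^2=\int_QY_n:\Uc(1_QX_n^\lambda)+2\mu E_n(\chi y_n)+o(1).
\]
Split the integral on the right according to whether $\Xi_n\le\lambda$. By Lemma \ref{lem:stokes}(1) it is at most
\[
\frac12\int_{Q\cap\{\Xi_n\le\lambda\}}|Y_n|^2+\frac12\int_Q|X_n^\lambda|^2+C\|X_n^\lambda\|_{L^{q'}(Q)}\|Y_n1_{\{\Xi_n>\lambda\}}\|_{L^q(Q)}.
\]
We use \eqref{eq:XY} and divide by $2\mu$. Young's inequality gives
\[
\|\Xi_n^{p-1}1_{\{\Xi_n\le\lambda\}}\|_{L^{q'}(Q)}\,\|\Xi_n1_{\{\Xi_n>\lambda\}}\|_{L^q(Q)}\le\int_Q\Theta_\lambda(\Xi_n),
\]
and therefore
\begin{equation}\label{eq:local}
\int_{Q\cap\{\Xi_n\le\lambda\}}\Sigma_n:\Gamma_n\le C\int_Q\Theta_\lambda(\Xi_n)+|E_n(\chi y_n)|+o(1).
\end{equation}

\emph{Step 3} (summation over the cubes). The commutator $\Delta_j*(\chi y_n)-\chi\,\Delta_j*y_n$ is supported in a fixed bounded set. By Lemma \ref{lem:stokes}(3) it is bounded by $h_j\cdot o(1)$, uniformly in $j$. Together with Lemma \ref{lem:stokes}(2), this shows that Lemma \ref{lem:err} applies to $\chi y_n$ and that $\|\Sc(\chi y_n)\|_{2q'}\le C_\lambda|Q|^{1/(2q')}+o(1)$. Hence
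\[
|E_n(\chi y_n)|\le C_\lambda\|\rho-\rho_Q\|_{L^{2q'}(3Q)}\,\|g_n\|_{L^q(3Q)}\,|Q|^{1/(2q')}+o(1),
\]
where $C_\lambda$ does not depend on $Q$. We sum \eqref{eq:local} over the finitely many cubes. The cubes $3Q$ have bounded overlap, so H\"older's inequality and \eqref{eq:g} give
\[
\limsup_{n\to\infty}\int_{Q_0\cap\{\Xi_n\le\lambda\}}\Sigma_n:\Gamma_n\le C\bar\Theta_\lambda+C_\lambda'\Big(\sum_Q\int_{3Q}|\rho-\rho_Q|^{2q'}\Big)^{1/(2q')},
\]
with $C_\lambda'$ independent of the subdivision. The last sum tends to zero with the size of the cubes. This is clear for continuous $\rho$, and it follows in general by density in $L^{2q'}$.
\end{proof}

We can now finish the proof. Since the stresses are symmetric,
\[
e_n=\Sigma_n:\Gamma_n+\big(\bar S-S(\rho_n,Du)\big):\Gamma_n .
\]
In the last term the first factor converges strongly in $L^{p'}$ and the second tends to zero weakly in $L^p$. So this term is equi-integrable and its integral over $Q_0$ tends to zero. As $|\{\Xi_n>\lambda\}|\lesssim\lambda^{-p}$, Proposition \ref{prop:key} gives
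\[
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\int_{Q_0\cap\{\Xi_n\le\lambda\}}e_n=0 .
\]
Because $e_n\ge0$, it follows that $e_n\to0$ in measure on every $Q_0$, and hence on $\Omega_T$. By Lemma \ref{lem:comp}, $\bar S=S(\rho,Du)$. This proves Theorem \ref{thm:main}.\qed

\section{Outlook: Large density ratios}\label{sec:out}

We have not proved existence for arbitrary density ratios when $d=3$ and $\frac65<p\le\frac{3+\sqrt{29}}5$, or when $d=2$ and $1<p<\frac32$. We do not claim that these thresholds are sharp.

The restriction enters only through the proof of Corollary \ref{cor:half}. The argument after that corollary works for every $p>\frac{2d}{d+2}$ and every density ratio. The obstacle is the dual field $\phi$ in Lemma \ref{lem:darcy}. For a measurable coefficient of large contrast it is only slightly better than square integrable, and our estimates do not prevent it from concentrating where the kinetic energy does. To close the gap by this method, one would need to control that coincidence, presumably by using more of the fact that the density is transported by the same flow.

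\end{document}
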